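\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Hs}{H_{\mathrm{s}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Stable cohomology by counting degrees]{Stable cohomology of alternating groups by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bogomolov and B\"ohning which computes $\Hs^d(\Alt_n,\ZZ/p\ZZ)$ for all $n$ and $d$ and all odd primes $p$. It needs no detection theorem and no induction.
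\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sIntro}

Let $G$ be a finite group and $p$ an odd prime. Cohomology has coefficients in $\ZZ/p$ unless others are shown. Take a faithful finite-dimensional complex representation $V$ of $G$, and write $V^L$ for the set of vectors with trivial stabilizer. For every nonempty $G$-invariant Zariski open $U\subset V^L$, the covering $U\to U/G$ is classified by a map $U/G\to \mathrm{B}G$. A class in $H^*(G)$ is \emph{unstable} if it pulls back to zero on some such $U/G$. This condition does not depend on $V$ \cite{Bogo}, and the \emph{stable cohomology} $\Hs^*(G)$ is the quotient of $H^*(G)$ by the unstable classes.

We are concerned with the alternating group $\Alt_n\subset\Sym_n$. Throughout, write
\[
n=pk+r,\qquad 0\le r<p .
\]
For $1\le i\le k$ let $c_i$ be the $p$-cycle which permutes the \emph{block} $X_i=\{(i-1)p+1,\dots,ip\}$ in its natural cyclic order. Put
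\[
E=\langle c_1,\dots,c_k\rangle\simeq(\ZZ/p)^k ,
\]
and let $e_1,\dots,e_k\in H^1(E)=\Hom(E,\ZZ/p)$ be the dual basis.

The prime $2$ is the subject of \cite{B-P} and will not be considered here. For odd primes, the main result of \cite{B-B} (Theorem 3.6 in the arXiv version) is the following.

\begin{theorem}[Bogomolov--B\"ohning]\label{tMain}
For $d>0$ one has $\Hs^d(\Alt_n,\ZZ/p)=0$ unless
\begin{equation}\tag{$*$}\label{eStar}
p=3,\qquad n\in\{3k,\,3k+1\},\qquad d=k .
\end{equation}
In case \eqref{eStar} this space is one-dimensional, spanned by a class $\mathrm{det}_k$ with
\[
\res^{\Alt_n}_E(\mathrm{det}_k)=e_1\wedge\dots\wedge e_k\in \Hs^*(E)=\Lambda(e_1,\dots,e_k).
\]
Moreover, restriction is an isomorphism $\Hs^*(\Alt_{3k+1},\ZZ/3)\simeq \Hs^*(\Alt_{3k},\ZZ/3)$.
\end{theorem}

The proof in \cite{B-B}, the only earlier one we know of, first shows that $\Hs^*(\Alt_n)$ is detected by elementary abelian subgroups. This uses residues, the vanishing of unramified cohomology for wreath products, Ore's description of centralizers and a K\"unneth formula in stable cohomology. (A detection theorem for iterated wreath products of $\ZZ/p$ was later obtained in \cite{B-B2}.) A calculation of Mann then singles out $E$. Finally, the image in $\Hs^*(E)$ is found from the C\'ardenas--Kuhn theorem and results of Steenrod and M\`ui.

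We replace all this by a comparison of degrees. Stable cohomology vanishes \emph{above} degree $k$, because a $p$-Sylow subgroup acts faithfully on $\CC^k$. Classes of positive degree which come from $\Sym_n$ are unstable, by a straight-line homotopy. What is left is the cohomology of $\Sym_n$ with sign coefficients, and this vanishes \emph{below} degree $k$ by the ordinary K\"unneth formula. So only degree $k$ has to be examined, and there one finds at most a line.

The ingredients have earlier sources. The representation $\CC^k$ is the one used to compute the essential $p$-dimension of $\Sym_n$ in \cite[Corollary 4.2]{M-R}; for the relation of essential dimension to stable cohomology see \cite{B-B3}. Lemma \ref{lSymmetric} is a consequence of Serre's splitting principle \cite[\S 24]{GMS}, and our proof is a topological form of his argument. The low-degree behaviour described in Proposition \ref{pSign} goes back in substance to Hausmann's work \cite{Hau} on the homology of alternating groups; see the accounts in \cite{Pal} and \cite{RW-W}. The double coset computation in its proof is a simple case of the one behind the C\'ardenas--Kuhn theorem. Our contribution is the observation that the two vanishing ranges meet, so that detection can be dispensed with. All these ingredients are proved below.

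We use only textbook tools: Shapiro's lemma, the K\"unneth formula, the transfer, the Hochschild--Serre and Leray spectral sequences, and the theorem of Andreotti and Frankel \cite{A-F} that a smooth complex affine variety of dimension $m$ has no cohomology in degrees $>m$. We start with two well-known lemmas; for the second compare \cite[Lemma 7.1]{Bogo} and the proof of \cite[Lemma 1.2]{B-B}.

\begin{lemma}\label{lBasic}
Let $G$ be a finite group and $G'$ a subgroup.
\begin{itemize}
\item[(1)] Restriction induces a map $\Hs^*(G)\to\Hs^*(G')$, which is injective if $[G:G']$ is prime to $p$.
\item[(2)] If $G$ has a faithful representation of dimension $m$, then $\Hs^d(G)=0$ for $d>m$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Use the same $V$ for both groups. Every nonempty Zariski open subset of $V$ contains a nonempty $G$-invariant one $U$ on which $G$ acts freely, so only such $U$ need be considered. Restriction is compatible with pull-back along the covering $U/G'\to U/G$. By the transfer, this pull-back is injective if the degree $[G:G']$ is prime to $p$.

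(2) Apply the Andreotti--Frankel theorem to a nonempty affine open subset of $V^L/G$.
\end{proof}

\begin{lemma}\label{lTorus}
$\Hs^*(E)$ is the exterior algebra on $e_1,\dots,e_k$.
\end{lemma}

\begin{proof}
Let $c_j$ act on $\CC^k$ by multiplying the $j$-th coordinate by $\exp(2\pi i/p)$. Taking $p$-th powers identifies the quotient of the free locus with $T=(\CC^*)^k$, and $\pi_1(T)=\ZZ^k\to E$ is reduction modulo $p$. Hence $H^*(T)$ is the exterior algebra on the images of the $e_j$.

It remains to see that $H^*(T)$ injects into $H^*(T\setminus\{f=0\})$ for each nonzero polynomial $f$. Choose real numbers $w_1,\dots,w_k$ linearly independent over $\QQ$. For $t\gg0$, one term of $f$ dominates the sum of all the others on the compact torus $\{|z_j|=t^{w_j} \text{ for all } j\}$. So this torus, which is a deformation retract of $T$, lies in $T\setminus\{f=0\}$.
\end{proof}

\section{Reduction to low degrees and sign coefficients}\label{sReduction}

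If $k=0$, the order of $\Alt_n$ is prime to $p$ and Theorem \ref{tMain} is trivial, so assume $k\ge1$ from now on. Let $\varepsilon$ be the module $\ZZ/p$ on which each permutation acts by its sign. The aim of this section is the following reduction.

\begin{theorem}\label{tReduction}
\leavevmode
\begin{itemize}
\item[(1)] $\Hs^d(\Alt_n)=0$ for $d>k$.
\item[(2)] For $d>0$, restriction induces a surjection $H^d(\Sym_n,\varepsilon)\to\Hs^d(\Alt_n)$.
\end{itemize}
\end{theorem}

Embed $\Sym_k$ in $\Sym_n$ as the permutations of the blocks which preserve the order inside the blocks and fix the last $r$ letters. The subgroup $E\rtimes\Sym_k$ has order $p^kk!$, which is the product of the multiples of $p$ among $1,\dots,n$. Therefore
\begin{equation}\label{eIndex}
[\Sym_n:E\rtimes\Sym_k]\ \text{ is prime to }p .
\end{equation}
Since $p$ is odd, the permutation module on $\Sym_n/\Alt_n$ is $\ZZ/p\oplus\varepsilon$. By Shapiro's lemma, the two restriction maps thus give an isomorphism
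\begin{equation}\label{eSplit}
H^d(\Sym_n)\oplus H^d(\Sym_n,\varepsilon)\xrightarrow{\ \sim\ }H^d(\Alt_n).
\end{equation}
The next lemma disposes of the first summand.

\begin{lemma}\label{lSymmetric}
$\Hs^d(\Sym_n)=0$ for $d>0$.
\end{lemma}

\begin{proof}
Let $G=\Sym_n$ permute the coordinates of $V=\CC^n$, so that $V/G$ is the affine space of monic polynomials of degree $n$. Those with a root of multiplicity at least three form a closed subvariety $Z$ of dimension $n-2$. Let $Y$ be its complement and $W\subset V$ the preimage of $Y$. Then $V^L\subset W$, and the stabilizer $G_x$ of each $x\in W$ is a $2$-group. Consider the projections
\[
Y\xleftarrow{\ q\ }W\times_G\mathrm{E}G\longrightarrow\mathrm{B}G .
\]
If $D$ is a small ball around $x\in W$, the preimage under $q$ of the neighbourhood $D/G_x$ is homotopy equivalent to $\mathrm{B}G_x$, which has the mod $p$ cohomology of a point. By the Leray spectral sequence, $q^*$ is an isomorphism. Over $V^L/G$ the map $q$ is a homotopy equivalence, and the diagram gives the classifying map. Consequently, the pull-back to $V^L/G$ of any $a\in H^d(G)$ extends to a class on $Y$.

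Fix $y\in Y$, and let $C$ be the Zariski closure of the union of the complex lines joining $y$ to the points of $Z$. Then $\dim C\le n-1$, so $\Omega=(V^L/G)\setminus C$ is a nonempty Zariski open set. By construction, the segment from any point of $\Omega$ to $y$ misses $Z$. Hence the inclusion $\Omega\to Y$ is null-homotopic, and $a$ vanishes on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tReduction}]
(1) By \eqref{eIndex}, the group $E\rtimes\Sym_k$ contains a $p$-Sylow subgroup $P$ of $\Sym_n$, and $P\subset\Alt_n$ as $p$ is odd. Now $E\rtimes\Sym_k$ acts faithfully on $\CC^k$, as the group of monomial matrices whose nonzero entries are $p$-th roots of unity. Lemma \ref{lBasic} gives $\Hs^d(\Alt_n)\hookrightarrow\Hs^d(P)=0$ for $d>k$.

(2) By Lemmas \ref{lSymmetric} and \ref{lBasic}(1), the first summand in \eqref{eSplit} maps to zero in $\Hs^d(\Alt_n)$.
\end{proof}

\section{Sign cohomology and the determinant class}\label{sSign}

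What remains is a calculation in ordinary group cohomology. Let
\[
B=(\Sym_p)^k\times\Sym_r,\qquad N=B\rtimes\Sym_k .
\]
Thus $B\subset\Sym_n$ consists of the permutations preserving every block, and $N$ is the stabilizer of the set of blocks $\{X_1,\dots,X_k\}$. Note that $E\subset B$ acts trivially on $\varepsilon$, so that $H^*(E,\varepsilon)=H^*(E)$ as vector spaces.

\begin{proposition}\label{pSign}
Let $G$ be one of the groups $B$, $N$, $\Sym_n$, and let $0\le d\le k$. Then $H^d(G,\varepsilon)=0$ except in case \eqref{eStar}. In that case, restriction maps $H^k(G,\varepsilon)$ isomorphically onto the line in $H^k(E)$ spanned by the product $e_1\cdots e_k$.
\end{proposition}

\begin{proof}
\emph{The group $B$.} The K\"unneth formula gives
\[
H^*(B,\varepsilon)=H^*(\Sym_p,\varepsilon)^{\otimes k}\otimes H^*(\Sym_r,\varepsilon).
\]
Since $H^0(\Sym_p,\varepsilon)=0$, this vanishes in degrees $<k$, and
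\[
H^k(B,\varepsilon)=H^1(\Sym_p,\varepsilon)^{\otimes k}\otimes H^0(\Sym_r,\varepsilon).
\]
The last factor is $\ZZ/p$ if $r\le1$ and zero otherwise. As $H^1(\Sym_p)=\Hom(\Sym_p,\ZZ/p)=0$, formula \eqref{eSplit} for $n=p$ identifies $H^1(\Sym_p,\varepsilon)$ with $\Hom(\Alt_p,\ZZ/p)$ by restriction. For $p\ge5$ this is zero, because $\Alt_p$ is perfect. For $p=3$ the $i$-th copy of $\Alt_3$ is $\langle c_i\rangle$, and we get the line spanned by $e_i$. This proves the assertion for $B$.

\smallskip
\emph{The group $N$.} Since $H^*(B,\varepsilon)$ vanishes below degree $k$, the Hochschild--Serre spectral sequence shows that restriction is an isomorphism
\[
H^d(N,\varepsilon)\xrightarrow{\ \sim\ }H^d(B,\varepsilon)^{\Sym_k}\qquad(d\le k).
\]
So we must check that $\Sym_k$ acts trivially on $H^k(B,\varepsilon)$ in case \eqref{eStar}. This can be done after the injective and $\Sym_k$-equivariant restriction to $H^k(E,\varepsilon)$. A transposition of two blocks interchanges two of the anticommuting classes $e_i$, which multiplies $e_1\cdots e_k$ by $-1$. It is a product of three transpositions of letters, so it also acts by $-1$ on $\varepsilon$. The two signs cancel.

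\smallskip
\emph{The group $\Sym_n$.} By \eqref{eIndex}, the index of $N$ is prime to $p$, so restriction embeds $H^d(\Sym_n,\varepsilon)$ in $H^d(N,\varepsilon)$. It therefore suffices, in case \eqref{eStar}, to exhibit a class on $\Sym_n$ which restricts to $e_1\cdots e_k$. Let $u\in H^k(N,\varepsilon)$ be the class with this restriction. We claim that its transfer to $\Sym_n$ will do. The double coset formula \cite[III.9.5]{Brown} reads
\[
\res^{\Sym_n}_E\tr_N^{\Sym_n}(u)=\sum_{g\in E\backslash\Sym_n/N}\tr_{E_g}^{E}\res^{gNg^{-1}}_{E_g}(g\cdot u),
\qquad E_g=E\cap gNg^{-1}.
\]
If $E_g\ne E$, then $\tr_{E_g}^E=0$. Indeed, $\res^E_{E_g}$ is onto because $E_g$ is a direct factor of $E$, and $\tr^E_{E_g}\circ\res^E_{E_g}$ is multiplication by $[E:E_g]$, which is zero modulo $3$.

If $E_g=E$, then each $3$-cycle $c_i$ permutes the triples $gX_1,\dots,gX_k$ and fixes the remaining letter, if there is one. It cannot carry one triple to another, since it moves only three letters. So it preserves every triple, and its orbit $X_i$ is one of them. As this holds for all $i$, we have $g\in N$. The sum thus reduces to the single term $\res^N_E(u)=e_1\cdots e_k$.
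\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Let $d>0$. By Theorem \ref{tReduction} and Proposition \ref{pSign}, the space $\Hs^d(\Alt_n)$ is zero except in case \eqref{eStar}, where it is spanned by the stable class $\mathrm{det}_k$ of
\[
\res^{\Sym_n}_{\Alt_n}\tr_N^{\Sym_n}(u).
\]
This class restricts to $e_1\wedge\dots\wedge e_k\in\Hs^k(E)$, so it is nonzero by Lemma \ref{lTorus}. Finally, $E\subset\Alt_{3k}\subset\Alt_{3k+1}$, so the generator of $\Hs^k(\Alt_{3k+1},\ZZ/3)$ has nonzero image in the line $\Hs^k(\Alt_{3k},\ZZ/3)$. Restriction from $\Alt_{3k+1}$ to $\Alt_{3k}$ is therefore an isomorphism on stable cohomology in every degree.
\end{proof}

In particular $\Hs^*(\Alt_n)\to\Hs^*(E)$ is injective. The detection results \cite[Theorem 2.1 and Proposition 3.5]{B-B}, on which the original proof rests, thus follow from the computation.

\end{document}
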